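\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{intro_thm}{Theorem}
\newtheorem{intro_cor}[intro_thm]{Corollary}
\newtheorem{intro_prop}[intro_thm]{Proposition}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{G \curvearrowright G/P}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[Continuous and measurable cochains on Furstenberg boundaries]{An elementary comparison of continuous and measurable cochains on Furstenberg boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucher and Savini proved that every alternating measurable cohomology class of a semisimple Lie group acting on its Furstenberg boundary has a representative which is continuous on generic tuples. We give a short direct proof, which needs only the open Bruhat cell and elementary measure theory. The same argument covers their theorem on bounded cochains. It also shows that their surjection from continuous to measurable cohomology is an isomorphism, which they had left open.
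\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $G$ is a connected semisimple Lie group with finite center, $P<G$ is a minimal parabolic subgroup and $X=G/P$ is the Furstenberg boundary. By a theorem of Austin and Moore \cite[Theorem A]{AM}, continuous and measurable cochains on $G$ compute the same real cohomology. Monod \cite{Monod} showed that all of this cohomology comes from measurable cocycles on $X$, and Bucher and Savini \cite{BS} then studied how much continuity can be imposed on such boundary cocycles.

Continuity on the whole of $X^{q+1}$ already fails for the volume of ideal hyperbolic simplices. One therefore works on the open conull subset $X^{(q+1)}$ of \emph{generic} tuples (Definition \ref{def generic}), which in real rank one are the tuples of distinct points. Write $C_c$, $C_{c,b}$ for continuous and bounded continuous real functions, $L^0$, $L^\infty$ for classes of measurable and bounded measurable ones, and add the subscript $\alt$ for alternating functions. The homogeneous coboundary $\delta$ defines the groups
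\begin{align*}
H^q_{c,\alt}(\act)&:=H^q(C_{c,\alt}(X^{(*+1)})^G),\\
H^q_{m,\alt}(\act)&:=H^q(L^0_{\alt}(X^{*+1})^G),
\end{align*}
and in the same way their bounded versions $H^q_{c,b,\alt}$ and $H^q_{m,b,\alt}$.

\begin{intro_thm}\label{thm continuous}
In every degree $q\geq 0$, the map
$$
H^q_{c,\alt}(\act)\longrightarrow H^q_{m,\alt}(\act)
$$
induced by $C_{c,\alt}(X^{(*+1)})^G\subset L^0_{\alt}(X^{*+1})^G$ is an isomorphism.
\end{intro_thm}

Surjectivity is the main theorem of Bucher and Savini \cite[Theorem 1]{BS}. Injectivity answers the question they raise after its statement. Our proof also gives their bounded result \cite[Theorem 2]{BS}:

\begin{intro_thm}\label{thm bounded}
In every degree $q\geq 0$, the map
$$
H^q_{c,b,\alt}(\act)\longrightarrow H^q_{m,b,\alt}(\act)
$$
induced by $C_{c,b,\alt}(X^{(*+1)})^G\subset L^\infty_{\alt}(X^{*+1})^G$ is an isomorphism.
\end{intro_thm}

Both theorems hold without the alternation condition as well.

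The proof of surjectivity in \cite{BS} compares a continuous spectral sequence with a measurable one. It rests on the Austin--Moore theorem, on the computation of $H^*_{m,\alt}(\act)$ in \cite{Monod,BSalt}, and on the cohomology of $P$ and of its Levi factor together with the restriction maps. We use none of these results, and we compute no cohomology group. Instead we make a cochain continuous one variable at a time, viewing it as a function of its first $p$ variables with values in $L^0$ of the others. For $p=2$ this function is automatically continuous, because $G$ is transitive on generic pairs. To go from $p-1$ to $p$, we correct by a primitive taken in the remaining variables. Three generic points determine a maximal compact subgroup, so the choice of primitive only has to be equivariant under such a subgroup. It is supplied by the following statement, in which $L^0$ has the topology of convergence in measure.

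\begin{intro_prop}\label{prop primitive}
Let $K<G$ be a maximal compact subgroup, let $n\geq 1$ and let $Z_n$ be the kernel of $\delta:L^0(X^n)\rightarrow L^0(X^{n+1})$. There is a continuous $K$-equivariant map $h:Z_n\rightarrow L^0(X^{n-1})$, not necessarily linear, such that
$$
\delta h(c)=c \quad\text{and}\quad \|h(c)\|_\infty\leq 2\|c\|_\infty \qquad\text{for all } c\in Z_n.
$$
\end{intro_prop}

For bounded $c$ one would just integrate out the first variable. A measurable function need not be integrable, so we take a trimmed mean instead. This is linear up to a small error, which we remove by iteration.

\subsection*{Relation to earlier work}
Moving variables into $L^0$-coefficients is the dimension shifting of Moore \cite{Moore}. Austin and Moore \cite{AM} used it to regularize cocycles on groups. Pieters \cite{Pieters} applied it on the boundary of real hyperbolic space, and pointed out the obstacle that one cannot integrate in $L^0$. The idea of obtaining primitives from a barycenter of generic triples is that of \cite{BS}, and Lemma \ref{lem barycenter} below is a condensed form of the construction in \cite{BSproj}. The new ingredient is Proposition \ref{prop primitive}. The heavy tuples in its proof are modelled on the fat faces used in the theory of high dimensional expanders \cite{KKL,EK}, and the iteration is in the spirit of Tukey's median polish \cite{Tukey}.

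\subsection*{The comparison map}
In \cite{BS}, the applications to bounded cohomology go through a criterion \cite[Proposition 3]{BS} which is extracted from the spectral sequences. It now follows formally from the two isomorphisms. The next corollary, which is not needed later, is the only place where we use the theorems of \cite{AM,BSalt,Monodbook}.

\begin{intro_cor}\label{cor criterion}
For $q\geq 2$, the kernel of the map $H^q_{c,\alt}(\act)\rightarrow H^q_c(G)$ given by evaluation at a base point is isomorphic to $H^{q-1}_c(A)^{w_0}$, where $A<P$ is a maximal split torus and $w_0$ is the longest element of the Weyl group. The comparison map $H^q_{c,b}(G)\rightarrow H^q_c(G)$ is injective if and only if
$$
H^q_{c,b,\alt}(\act)\longrightarrow H^q_{c,\alt}(\act)
$$
is injective and its image meets this kernel trivially.
\end{intro_cor}

\begin{proof}
The evaluation $H^q_{m,\alt}(\act)\rightarrow H^q_m(G)\cong H^q_c(G)$ has kernel $H^{q-1}_c(A)^{w_0}$ by \cite[Theorem 3]{BSalt} and \cite[Theorem A]{AM}. The evaluation $H^q_{m,b,\alt}(\act)\rightarrow H^q_{c,b}(G)$ is an isomorphism by \cite[Theorem 7.5.3, Corollary 7.5.9]{Monodbook}. Theorems \ref{thm continuous} and \ref{thm bounded} transfer both facts to continuous cochains, and evaluation commutes with the comparison maps.
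\end{proof}

\section{Generic tuples and a barycenter for triples}\label{sec generic}

Fix an Iwasawa decomposition $G=KAN$ with $P=MAN$, where $M$ is the centralizer of $A$ in $K$. Let $\mathfrak{a}$ be the Lie algebra of $A$, let $W$ be the Weyl group and let $w_0$ be its longest element. We identify the elements of $W$ with fixed representatives in $K$. The $K$-invariant probability measure on $X$ and all its powers are denoted by $\nu$. They have full support and are quasi-invariant under $G$.

Two points of $X$ are \emph{opposite} if they form a pair in the $G$-orbit of $o:=(P,w_0P)$. We recall what the Bruhat decomposition says about this symmetric relation \cite[Chapter IX, \S 1]{Helgason}. The points opposite to $P$ form an open conull subset of $X$, parametrized diffeomorphically by $N\ni n\mapsto nw_0P$. The orbit $Go$ is open and conull in $X^2$, and the stabilizer of $o$ is $MA$. In particular $g\mapsto go$ has continuous local sections. The maximal flat $F_{go}$ determined by the pair $go$ has boundary $\partial F_{go}=\{gwP\mid w\in W\}$.

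\begin{dfn}[{\cite[Definition 2.1]{BS}}]\label{def generic}
A tuple $x\in X^p$ is \emph{generic} if its entries are pairwise opposite and if, in case $w_0$ does not act as $-1$ on $\mathfrak{a}$, the entry $x_k$ is moreover opposite to all points of $\partial F_{(x_i,x_j)}$ whenever $i,j,k$ are distinct. We write $X^{(p)}$ for the set of generic tuples.
\end{dfn}

Genericity is preserved by $G$, by permutations and by deleting entries. To treat the two cases together, put $W':=\{1,w_0\}$ if $w_0$ acts as $-1$, and $W':=W$ otherwise. The group $W'$ fixes no nonzero vector of $\mathfrak{a}$, so
\begin{equation}\label{eq sum zero}
\sum_{w\in W'}w^{-1}v=0\qquad\text{for all } v\in\mathfrak{a}.
\end{equation}
Let $\Omega\subset X$ be the set of points opposite to $wP$ for all $w\in W'$. It is open, conull and $MA$-invariant. Put
$$
D:=\{(go,gz)\mid g\in G,\ z\in\Omega\}\subset X^3.
$$
A tuple $x$ of pairwise opposite points is then generic exactly when $(x_i,x_j,x_k)\in D$ for all distinct $i,j,k$.

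\begin{lem}\label{lem generic}
The set $X^{(p)}$ is open and conull in $X^p$. For every $x\in X^{(p)}$, the tuple $(x,y)$ is generic for almost every $y\in X^q$.
\end{lem}

\begin{proof}
The set $D$ is open because $g\mapsto go$ has local sections, and conull by Fubini's theorem. This gives the first claim. For the second, by induction we may take $q=1$. Genericity is tested on at most three entries at a time, so we may also take $p\leq 2$. The claim holds for some $x\in X^{(p)}$ by Fubini's theorem, and hence for all of them, since $G$ is transitive on $X^{(p)}$.
\end{proof}

\begin{lem}[cf.\ \cite{BSproj}]\label{lem barycenter}
There is a continuous $G$-equivariant map $b:X^{(3)}\rightarrow G/K$.
\end{lem}

\begin{proof}
Let $\ell:P\rightarrow\mathfrak{a}$ be the homomorphism $man\mapsto\log a$. Define a continuous map $\lambda:Nw_0P\rightarrow\mathfrak{a}$ by $\lambda(nw_0p):=\ell(p)$. Since $MA$ normalizes $N$, we have
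\begin{equation}\label{eq lambda}
\lambda(tgp)=w_0^{-1}\ell(t)+\lambda(g)+\ell(p)\qquad (t\in MA,\ p\in P).
\end{equation}
If $gP\in\Omega$, then $w^{-1}g\in Nw_0P$ for all $w\in W'$, and we can set
$$
\psi(gP):=w_0\Big(\lambda(g)-\frac{1}{|W'|}\sum_{w\in W'}\lambda(w^{-1}g)\Big)\in\mathfrak{a}.
$$
By \eqref{eq lambda} this depends only on $gP$, and it does so continuously. Replacing $g$ by $tg$ with $t\in MA$ adds $w_0^{-1}w^{-1}\ell(t)$ to $\lambda(w^{-1}g)$. Hence \eqref{eq sum zero} gives $\psi(tz)=\ell(t)+\psi(z)$ for $z\in\Omega$. A triple $(go,gz)\in D$ determines $(g,z)$ up to replacement by $(gt,t^{-1}z)$, so
$$
b(go,gz):=g\exp(\psi(z))K
$$
is well defined on $D\supset X^{(3)}$. It is equivariant by construction, and continuous because $g\mapsto go$ has local sections.
\end{proof}

\section{Proof of Proposition \ref{prop primitive}}\label{sec primitive}

Write $V_n:=L^0(X^n)$, with the topology of convergence in measure. For a tuple $y=(y_0,\ldots,y_n)$, let $y^j$ be obtained by deleting $y_j$, so that $\delta c(y)=\sum_j(-1)^jc(y^j)$. In particular $V_0=\R$, and $\delta:V_0\rightarrow V_1$ is the inclusion of the constants. As $\delta$ is continuous, $Z_n$ is closed in $V_n$. We will use two standard facts \cite[Theorem 1, Proposition 12]{Moore}: sending $f$ to $x\mapsto f(x,\cdot)$ identifies $V_{p+q}$ with the space $L^0(X^p,V_q)$ of classes of measurable maps $X^p\rightarrow V_q$, and the action $G\times V_q\rightarrow V_q$ is jointly continuous.

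Fix $n\geq 1$ and put $\eps:=1/(8n)$. For $\varphi\in V_1$, consider the quantile function $\varphi^*(s):=\inf\{t\in\R\mid\nu(\varphi\leq t)\geq s\}$ on $(0,1)$ and the \emph{trimmed mean}
$$
\tau(\varphi):=\int_\eps^{1-\eps}\varphi^*(s)\,ds.
$$

\begin{lem}\label{lem trimmed}
The map $\tau:V_1\rightarrow\R$ is continuous and $K$-invariant. If $|\varphi|\leq t$ almost everywhere on a set $E$ with $\nu(E)\geq 1-\eps$, then
$$
|\tau(\varphi)|\leq t\qquad\text{and}\qquad\Big|\tau(\varphi)-\int_E\varphi\,d\nu\Big|\leq 3\eps t.
$$
\end{lem}

\begin{proof}
The hypothesis forces $|\varphi^*|\leq t$ on $(\eps,1-\eps)$, which gives the first inequality. Let $\bar\varphi$ be the truncation of $\varphi$ at $\pm t$. Its quantile function is the truncation of $\varphi^*$. Thus $\int_X\bar\varphi\,d\nu=\int_0^1\bar\varphi^*(s)\,ds$ is within $2\eps t$ of $\tau(\varphi)$, and it is also within $\eps t$ of $\int_E\varphi\,d\nu$. This gives the second inequality.

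Invariance holds because $\tau(\varphi)$ depends only on the distribution of $\varphi$. If $\varphi_k\rightarrow\varphi$ in measure, and hence in distribution, then $\varphi_k^*\rightarrow\varphi^*$ at every continuity point of the monotone function $\varphi^*$. Moreover a single $t$ satisfies $\nu(|\varphi_k|>t)\leq\eps$ for all $k$, so $\tau(\varphi_k)\rightarrow\tau(\varphi)$ by dominated convergence.
\end{proof}

The next lemma provides the sets on which our iteration will contract.

\begin{lem}\label{lem heavy}
There is a constant $\kappa=\kappa(n)$ such that, for every Borel set $B\subset X^n$, there are Borel sets $Y_{n-1}\subset X^{n-1}$ and $Y_n\subset X^n\setminus B$ with the following properties:
\begin{enumerate}
\item both sets have measure at least $1-\kappa\nu(B)$;
\item if $y\in Y_n$, then $y^j\in Y_{n-1}$ for all $j$;
\item if $y\in Y_{n-1}$, then $\nu\{z\in X\mid (z,y)\notin Y_n\}\leq\eps/n$.
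\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta:=\eps/(n2^n)$. For $0\leq r\leq n$ and $y\in X^r$, let
$$
\beta(y):=\nu\{z\in X^{n-r}\mid(z,y)\in B\},
$$
and call $y$ \emph{heavy} if $\beta(y)\geq\eta^{n-r}$. The heavy $n$-tuples are those of $B$. Let $Y_r$ consist of the $r$-tuples none of whose $2^r$ subtuples is heavy. Then $Y_n$ avoids $B$ and (2) holds. The integral of $\beta$ over $X^r$ is $\nu(B)$, so by Markov's inequality the heavy $r$-tuples have measure at most $\eta^{-n}\nu(B)$. This gives (1) with $\kappa=2^n\eta^{-n}$.

If $y\in Y_{n-1}$, a heavy subtuple of $(z,y)$ must have the form $(z,y')$, with $y'$ a subtuple of $y$ of some length $r$. Since $\int\beta(z,y')\,d\nu(z)=\beta(y')<\eta^{n-r}$, the points $z$ for which $(z,y')$ is heavy have measure at most $\eta$. Summing over $y'$ gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop primitive}]
Define $T:Z_n\rightarrow V_{n-1}$ and $R:Z_n\rightarrow Z_n$ by
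$$
Tc(y):=\tau(c(\cdot,y)),\qquad Rc:=c-\delta Tc.
$$
Both maps are $K$-equivariant. They are also continuous: a sequence converging in measure has a subsequence $c_k\rightarrow c$ converging almost everywhere, and then $Tc_k\rightarrow Tc$ almost everywhere by Fubini's theorem and Lemma \ref{lem trimmed}. The maps
$$
h_k(c):=Tc+TRc+\cdots+TR^{k-1}c
$$
are therefore continuous and $K$-equivariant, and they satisfy $\delta h_k(c)=c-R^kc$. We will take their limit.

Fix $c\in Z_n$ and $t>0$, and apply Lemma \ref{lem heavy} to $B=\{|c|>t\}$. We claim that for every $e\in Z_n$, with all inequalities understood almost everywhere,
\begin{equation}\label{eq contraction}
|e|\leq s\text{ on }Y_n\quad\Longrightarrow\quad|Te|\leq s\text{ on }Y_{n-1}\ \text{ and }\ |Re|\leq s/2\text{ on }Y_n.
\end{equation}
The bound on $Te$ follows from Lemma \ref{lem heavy}(3) and Lemma \ref{lem trimmed}. For $y\in Y_n$, let $E$ be the set of $z\in X$ such that $(z,y^j)\in Y_n$ for all $j$. Then $\nu(E)\geq1-\eps$ by Lemma \ref{lem heavy}(2) and (3). For almost every such $y$, integrating $\delta e(z,y)=0$ over $z\in E$ gives
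$$
\nu(E)\,e(y)=\sum_{j=0}^{n-1}(-1)^j\int_Ee(z,y^j)\,d\nu(z).
$$
The left-hand side is within $\eps s$ of $e(y)$. By Lemma \ref{lem trimmed}, the right-hand side is within $3n\eps s$ of $\delta Te(y)$. Hence $|Re(y)|\leq 4n\eps s=s/2$, proving \eqref{eq contraction}.

Since $|c|\leq t$ on $Y_n$, induction gives $|R^kc|\leq2^{-k}t$ on $Y_n$ and $|TR^kc|\leq2^{-k}t$ on $Y_{n-1}$ for all $k$. The measures of these two sets tend to $1$ as $t\rightarrow\infty$. So, almost everywhere, $R^kc\rightarrow0$ and $h_k(c)$ converges to a limit $h(c)$. The map $h$ is $K$-equivariant, $\delta h(c)=c$, and
$$
\nu\big(|h(c)-h_k(c)|>2^{1-k}t\big)\leq\kappa\,\nu(|c|>t)\qquad(k\geq0,\ t>0).
$$
For $k=0$ this yields $\|h(c)\|_\infty\leq2\|c\|_\infty$. As $t\rightarrow\infty$, the right-hand side tends to $0$ uniformly for $c$ ranging over a convergent sequence and its limit. Thus $h_k\rightarrow h$ uniformly on every such set, and $h$ is continuous.
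\end{proof}

\section{Proof of Theorems \ref{thm continuous} and \ref{thm bounded}}\label{sec proof}

For $p\geq1$ and $q\geq0$, put
$$
L^{p,q}:=L^0(X^p\times X^q)^G=L^0(X^p,V_q)^G,
$$
and set $L^{p,-1}:=0$. An element of $L^{p,q}$ is called \emph{bounded} if it is essentially bounded on $X^p\times X^q$. Let $C^{p,q}\subset L^{p,q}$ be the subspace of classes represented by a continuous map $X^{(p)}\rightarrow V_q$. Such a representative is unique and equivariant, because $\nu$ has full support. In particular $C^{p,0}=C_c(X^{(p)})^G$. We write $F\equiv F'$ if $F-F'\in C^{p,q}$.

Let $d^\rightarrow:L^{p,q}\rightarrow L^{p+1,q}$ be the coboundary in the first $p$ variables, and let $d^\uparrow:L^{p,q}\rightarrow L^{p,q+1}$ be $(-1)^p$ times the coboundary in the last $q$ variables. These differentials anticommute, and both respect $\equiv$. For $f\in L^0(X^n)^G$, let $f_p$ denote the same function regarded as an element of $L^{p,n-p}$. Splitting the sum defining $\delta f$ after its first $p$ terms gives
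\begin{equation}\label{eq split}
(\delta f)_p=d^\rightarrow f_{p-1}+d^\uparrow f_p\qquad(2\leq p\leq n).
\end{equation}

\begin{lem}\label{lem automatic}
\leavevmode
\begin{enumerate}
\item We have $C^{2,q}=L^{2,q}$ for all $q\geq0$.
\item If $f\in C_c(X^{(n)})^G$, then $f_p\equiv0$ for $1\leq p\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F\in L^{2,q}$. The measurable map $G\rightarrow V_q$, $g\mapsto g^{-1}F(go)$, is invariant almost everywhere under each left translation. It is therefore almost everywhere equal to a constant $v$. For $t\in MA$ and almost every $g$ we get $gtv=F(gto)=F(go)=gv$, so $MA$ fixes $v$. Hence $go\mapsto gv$ is a well-defined continuous representative of $F$ on $X^{(2)}\cong G/MA$.

(2) Let $x_k\rightarrow x$ in $X^{(p)}$. By Lemma \ref{lem generic}, for almost every $y\in X^{n-p}$ the tuple $(x,y)$ lies in the open set $X^{(n)}$, and then $f(x_k,y)\rightarrow f(x,y)$. Thus $f(x_k,\cdot)\rightarrow f(x,\cdot)$ almost everywhere, and so in measure.
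\end{proof}

\begin{lem}\label{lem exact}
Let $p\geq3$ and $q\geq0$. If $F\in L^{p,q}$ satisfies $d^\uparrow F\equiv0$, then $F\equiv d^\uparrow U$ for some $U\in L^{p,q-1}$, which can be taken bounded if $F$ is bounded.
\end{lem}

\begin{proof}
For $\xi=gK\in G/K$ and $c\in Z_r$ with $r\geq1$, put $h_\xi(c):=g\,h(g^{-1}c)$, where $h$ comes from Proposition \ref{prop primitive}. This does not depend on the choice of $g$, as $h$ is $K$-equivariant. It is a primitive of $c$, and it is jointly continuous and $G$-equivariant in $(\xi,c)$.

If $\Phi\in L^{p,r}$ and $d^\uparrow\Phi=0$, then $\Phi(x)\in Z_r$ for almost every $x\in X^{(p)}$. Using Lemma \ref{lem barycenter}, we define $S\Phi\in L^{p,r-1}$ by
$$
S\Phi(x):=(-1)^p\,h_{b(x_0,x_1,x_2)}(\Phi(x)).
$$
Then $d^\uparrow S\Phi=\Phi$, and $S$ preserves boundedness. If $\Phi\in C^{p,r}$, its continuous representative takes all its values in the closed subspace $Z_r$, so $S\Phi\in C^{p,r-1}$.

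In particular $F':=S(d^\uparrow F)$ lies in $C^{p,q}$, and $d^\uparrow(F-F')=0$. If $q\geq1$, take $U:=S(F-F')$. If $q=0$, then $d^\uparrow$ is injective, so $F=F'$ and we take $U:=0$.
\end{proof}

\begin{prop}\label{prop regularization}
Let $n\geq2$, and let $f\in L^0(X^n)^G$ satisfy $\delta f\in C_c(X^{(n+1)})^G$. There is $u\in L^0(X^{n-1})^G$ such that
$$
f-\delta u\in C_c(X^{(n)})^G.
$$
If $f$ is bounded, alternating, or both, then $u$ can be chosen likewise.
\end{prop}

\begin{proof}
We construct $U_p\in L^{p,n-p-1}$, for $1\leq p\leq n$, such that
\begin{equation}\label{eq staircase}
f_p\equiv d^\rightarrow U_{p-1}+d^\uparrow U_p\qquad(2\leq p\leq n).
\end{equation}
By Lemma \ref{lem automatic}(1) we can start with $U_1=0$ and $U_2=0$. Let $3\leq p\leq n$, and suppose that $U_1,\ldots,U_{p-1}$ have been found. Lemma \ref{lem automatic}(2) applied to $\delta f$, together with \eqref{eq split}, gives $d^\uparrow f_p\equiv-d^\rightarrow f_{p-1}$. Therefore
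$$
d^\uparrow(f_p-d^\rightarrow U_{p-1})\equiv-d^\rightarrow(f_{p-1}-d^\uparrow U_{p-1})\equiv-d^\rightarrow d^\rightarrow U_{p-2}=0,
$$
and Lemma \ref{lem exact} provides $U_p$.

Since $U_n\in L^{n,-1}=0$, relation \eqref{eq staircase} for $p=n$ says that $u:=U_{n-1}$ satisfies $f-\delta u\in C_c(X^{(n)})^G$. If $f$ is bounded, so is every $U_p$. If $f$ is alternating, replace $u$ by its alternation $\Alt(u)$, the signed average over all permutations of the variables. Alternation commutes with $\delta$, so $f-\delta\Alt(u)=\Alt(f-\delta u)$, and this is again continuous on $X^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm continuous} and \ref{thm bounded}]
The argument is the same for bounded or arbitrary invariant cochains, alternating or not. In degree $0$ every invariant cochain is constant, hence continuous. Proposition \ref{prop regularization} applies in all other degrees.

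If $f$ is a measurable cocycle, then $\delta f=0$ is continuous, so $f$ is cohomologous to a cocycle which is continuous on generic tuples. This proves surjectivity.

Suppose that a continuous cocycle $c$ equals $\delta f$ for a measurable cochain $f$. After subtracting a coboundary from $f$, we may assume that $f$ is continuous on generic tuples. The identity $c=\delta f$ still holds almost everywhere, and by continuity it holds on all generic tuples. This proves injectivity.
\end{proof}

\end{document}
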